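\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\slh}{\widehat{\mathfrak{sl}}}
\newcommand{\oa}{\bar\alpha}
\newcommand{\orho}{\bar\rho}
\newcommand{\deltah}{\hat\delta}
\newcommand{\twp}{\widetilde\wp}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\hgt}{ht}
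\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\grad}{grad}

\title[Radial parts for symmetric Kac-Moody pairs]{Radial parts for symmetric
Kac-Moody pairs and the Inozemtsev KZB-heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B67, 17B80, 81R10}
\keywords{Kac-Moody algebras, symmetric pairs, radial part, spherical functions,
Inozemtsev Hamiltonian, KZB-heat equation}

\begin{document}
\begin{abstract}
We compute the radial part of the Casimir element, in Schr\"odinger form, for every
involution of the second kind of a symmetrizable Kac-Moody algebra and all finite
dimensional unitary representations of the fixed subalgebra. We prove that the
spherical functions converge on an explicit domain, which is the exact domain of
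convergence when the two equivariant maps defining them agree. This domain is the
same for all one-dimensional representations, and in affine type it is given by
$\mathrm{Im}\,\tau>0$. For $\slh_{2N}$ we obtain the non-stationary $BC_N$
Inozemtsev equation with five independent coupling constants.
\end{abstract}
\maketitle

\section{Introduction}
Olshanetsky and Perelomov \cite{OP83} obtained trigonometric Calogero-Moser
Hamiltonians from Casimir elements on symmetric spaces, and they proposed Kac-Moody
algebras as a source of the elliptic ones. In type $BC_N$ the natural target is the
Hamiltonian of Inozemtsev \cite{Ino89},
\begin{equation}\label{eq:Ino}
\begin{aligned}
H_N=-\sum_{k=1}^N\frac{\partial^2}{\partial z_k^2}
 &+2l(l+1)\sum_{j<k}\big(\wp(z_j-z_k)+\wp(z_j+z_k)\big)\\
 &+\sum_{k=1}^N\sum_{r=0}^3 l_r(l_r+1)\wp(z_k+\omega_r).
\end{aligned}
\end{equation}
Here $\wp$ has periods $1,\tau$ and
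$(\omega_0,\dots,\omega_3)=(0,\frac12,\frac{1+\tau}2,\frac\tau2)$. Affine Lie algebras
lead to non-stationary equations, containing an additional derivative in $\tau$. See
\cite{AL18}, \cite{HL24} for the analytic theory of such equations.

Etingof, Frenkel, and Kirillov \cite{EK94}, \cite{EFK95}, \cite{EK95} carried out the
proposal for diagonal affine pairs. Kolb \cite{Kol13} treated $\slh_2$ with its
Chevalley involution and two one-dimensional representations $\eta,\chi$ of the fixed
subalgebra. He found the operator $4\pi\ii K\partial_\tau+H_1$, and he proved that
the spherical functions converge if $\eta=\chi$ and $\mathrm{Im}\,\tau$ is large
\cite[Theorem 5.5, Proposition 5.6]{Kol13}. He expected the theory to extend to all
involutions of the second kind of symmetrizable Kac-Moody algebras. Since then Stokman
\cite{Sto18} has described the fixed subalgebra of any Chevalley involution together
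with its one-dimensional representations. Reshetikhin and Stokman \cite{SR22},
\cite{RS20} have developed vector-valued radial parts and asymptotic boundary KZB
equations for finite dimensional Lie algebras, and \cite{RS20} mentions affine pairs
as a subject under investigation.

The present paper establishes the expected extension for the existence of spherical
functions, for the radial part, and for convergence. Let $\fg$ be a symmetrizable
Kac-Moody algebra, let $\fk$ be the fixed subalgebra of an involution of the second
kind, and let $\Sigma^+$ be the set of positive restricted roots, with multiplicities
$m_\alpha$. For any two finite dimensional unitary $\fk$-modules the radial part of
the Casimir element is conjugate, up to a constant term, to
\[
 \Delta+\sum_{\alpha\in\Sigma^+}\Big(\frac{c^+_\alpha}{4\cosh^2(\alpha/2)}
   -\frac{c^-_\alpha}{4\sinh^2(\alpha/2)}\Big).
\]
One formula gives the couplings $c_\alpha^\pm$ for real and imaginary roots alike, see
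Theorem \ref{thm:radial}. For one-dimensional $\fk$-modules $\eta,\chi$ we show that
all spherical functions converge as soon as $\mathrm{Re}\,h$ lies in the interior of
\begin{equation}\label{eq:introY}
 \Big\{h\,\Big|\,\sum_{\alpha\in\Sigma^+}m_\alpha e^{-2\alpha(h)}<\infty\Big\}.
\end{equation}
If $\eta=\chi$ and the highest weight is non-trivial, then this domain cannot be
enlarged. Theorem \ref{thm:conv} also gives the exact domain for $\fk$-modules of
higher dimension, where it does depend on the module. For diagonal pairs and trivial
$\fk$-modules one recovers the known domain of convergence of characters
\cite[Proposition 11.10]{Kac90}. In the setting of \cite{Kol13} one obtains
convergence for all $\eta,\chi$, all $z$, and all $\tau$ in the upper half plane.
Finally, Theorem \ref{thm:Ino} produces $4\pi\ii K\partial_\tau+H_N$ from
$\slh_{2N}$ for every $N$, with all five couplings independent.

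Our radial part calculation is that of Casselman and Mili\v ci\'c \cite{CM82}, as
adapted in \cite{Kol13}. The use of the denominator identity for the conjugation goes
back to \cite{EK95}, \cite{Kol13}. The fifth coupling constant comes from an affine
version of a construction of Oblomkov \cite{Obl04}, which in turn uses the symmetric
powers of Etingof and Kirillov. The convergence proofs in \cite{EK95}, \cite{Kol13}
reduce to ordinary differential equations in $\tau$, which are not available in
indefinite type. We replace them by an a priori estimate for a recursion of
Freudenthal type. The same estimate, applied to a generating function attached to
$\chi$, shows that the domain is independent of $\chi$. We make no claim about
boundary points, or about optimality for $\eta\neq\chi$ in indefinite type.

Section \ref{sec:sph} introduces the symmetric pairs and their spherical functions
and gives a Cartan-Helgason theorem. The radial part is computed in Section
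\ref{sec:rad}. Section \ref{sec:conv} is about convergence, and Section
\ref{sec:aff} specializes the results to affine Lie algebras.

\section{Spherical representations for symmetric Kac-Moody pairs}\label{sec:sph}
\subsection{Involutions of the second kind}
Let $\fg=\fn^-\oplus\fh\oplus\fn^+$ be the Kac-Moody algebra of a symmetrizable
generalized Cartan matrix, possibly decomposable. We write $e_i,f_i,h_i$ $(i\in I)$ for
the Chevalley generators, $\alpha_i$ for the simple roots, $\Phi$ for the root system,
and $\ii$ for the imaginary unit. Fix a real form $\fh_\R$ and a standard invariant
form $(\cdot,\cdot)$, and use the latter to identify $\fh$ with $\fh^*$. Choose
$\rho\in\fh_\R$ with $\rho(h_i)=1$, and set
$P^+=\{\lambda\in\fh_\R\,|\,\lambda(h_i)\in\N_0\text{ for all }i\}$. Let $*$ be the
antilinear anti-involution which fixes $\fh_\R$ and satisfies $e_i^*=f_i$.

By \cite[Theorem 11.7]{Kac90} the Hermitian form $\langle x,y\rangle=(x,y^*)$ is
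positive definite on $\fn^-\oplus\fn^+$. Moreover, for $\lambda\in P^+$ the simple
module $V(\lambda)$, with highest weight vector $v_\lambda$, has an inner product for
which $x^*$ is adjoint to $x$. We take $\|v_\lambda\|=1$. Let $\{y_p\}$ be an
orthonormal basis of $\fn^+$ and let $\Delta_\fh\in U(\fh)$ be the quadratic element
given by the form. The Casimir element
\begin{equation}\label{eq:Cas}
 \Omega=\Delta_\fh+2\rho+2\sum_p y_p^*y_p
\end{equation}
acts on $V(\lambda)$ as $(\lambda,\lambda+2\rho)$. We will also need
\cite[Lemma 11.6]{Kac90} in the form
\begin{equation}\label{eq:Kostant}
 \sum_{p,q}|\langle[y_p,y_q],z\rangle|^2=(2\rho-\beta,\beta)\|z\|^2
 \qquad\text{for } z\in\fg_\beta,\ \beta\in\Phi^+.
\end{equation}

Throughout, $\theta$ is an involutive automorphism of $\fg$ with the following
properties.
\begin{enumerate}
\item[(I1)] It preserves $\fh$ and $(\cdot,\cdot)$, and it commutes with $*$.
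\item[(I2)] There are a subset $X\subsetneq I$ of finite type and a diagram
automorphism $\iota$ with $\iota^2=\mathrm{id}$ and $\iota(X)=X$, such that
$\theta|_{\fg_X}=\mathrm{id}$ and $\theta(\alpha_i)=-w_X\alpha_{\iota(i)}$ for all
$i\in I$.
\end{enumerate}
Here $\fg_X$ is the semisimple subalgebra corresponding to $X$. It has root system
$\Phi_X$, Weyl vector $\rho_X$, and longest Weyl group element $w_X$.

These assumptions cover all involutions of the second kind. For an indecomposable
Cartan matrix, any such involution is conjugate to
$\Ad(s)\circ\iota\circ\omega\circ\Ad(m_X)$ and then satisfies (I2), see \cite{KW92},
\cite[Section 2]{Kol14}. Here $\omega$ is the Chevalley involution, $s$ is a character
of the root lattice with values in the fourth roots of unity, and $m_X$ is a product of
elements $\exp(\frac\pi2(e_j-f_j))$. Each of the four factors satisfies (I1), provided
that the form and the lift of $\iota$ to $\fh$ are defined by the same real complement
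of $\sum_i\C h_i$. Diagonal pairs satisfy (I1) and (I2) with $X=\emptyset$.

\subsection{Restricted roots}
We collect the elementary facts that we need. A full theory can be found in
\cite{BBBR95}. Set $\fk=\fg^\theta$, $\ft=\fh^\theta$, $\fa=\fh^{-\theta}$, and let
$\bar\mu=(\mu-\theta\mu)/2$ be the orthogonal projection of $\mu\in\fh$ to $\fa$. One has
$\oa_j=0$ for $j\in X$. For $i\notin X$ the element $\oa_i=\oa_{\iota(i)}$ lies in
$\frac12(\alpha_i+\alpha_{\iota(i)})+\sum_{j\in X}\R_{\ge0}\alpha_j$. From now on the
symbol $\oa_i$ is only used for $i\notin X$. The distinct $\oa_i$ are linearly
independent. Let $\Gamma$ be the monoid they generate, and let $\hgt$ be the linear
function with $\hgt(\oa_i)=1$.

Let $\fg^\alpha$ denote the $\fa$-weight spaces of $\fg$, let $\Sigma$ be the set of
nonzero weights, and put $\Sigma^+=\Sigma\cap\Gamma$ and $m_\alpha=\dim\fg^\alpha$. Then
$\Sigma=\Sigma^+\cup-\Sigma^+$ and $\fg^0=\fm\oplus\fa$, where
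$\fm=\ft+\fg_X\subset\fk$. Let $V^\gamma\subset V(\lambda)$ be the $\fa$-weight space
of weight $\bar\lambda-\gamma$. The Lie algebra
$\fn=\bigoplus_{\alpha\in\Sigma^+}\fg^\alpha$ is generated by the finite dimensional
space $\sum_{i\notin X}\ad(U(\fg_X))e_i$, and $V(\lambda)=U(\fn^*)U(\fg_X)v_\lambda$.
Hence $\fg^\gamma$ and $V^\gamma$ are finite dimensional for $\gamma\in\Gamma$, and
\begin{equation}\label{eq:size}
 \text{the $\fh$-weights of $\fg^\gamma$ and of $V^\gamma$ have size }O(1+\hgt\gamma).
\end{equation}

The element $\rho-\rho_X$ is orthogonal to $\alpha_j$ for $j\in X$, and it has the same
inner product with $\alpha_i$ and $\alpha_{\iota(i)}$. As $\rho_X\in\ft$, this gives
$(\orho,\alpha_i)=(\rho-\rho_X,\alpha_i)$ for all $i\in I$. We may therefore assume that
$\rho=\rho_X+\orho$. For $\lambda\in P^+$ and $\oa_j\ne\oa_i$ one has
\begin{equation}\label{eq:signs}
 (\orho,\oa_i)>0,\qquad(\bar\lambda,\oa_i)\ge0,\qquad
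 (\oa_i,\oa_j)=(\oa_i,\alpha_j)\le0.
\end{equation}

\begin{lem}\label{lem:real}
For $i\notin X$ the following are equivalent: {\upshape(1)} $(\oa_i,\oa_i)>0$;
{\upshape(2)} the set $J_i=X\cup\{i,\iota(i)\}$ is of finite type; {\upshape(3)} the set
$\Sigma\cap\N\oa_i$ is finite.
\end{lem}
\begin{proof}
The roots projecting into $\N\oa_i$ are those in $\Phi^+_{J_i}\setminus\Phi_X$, so (2)
and (3) are equivalent. If (2) holds, then the form is positive definite on the real
span of $\Phi_{J_i}$, which gives (1). Assume (1) and let $\varepsilon>0$ be small. Then
$\oa_i+\varepsilon\rho_X$ is a strictly positive combination of the $\alpha_j$ with
$j\in J_i$, and it has positive inner product with each of them. This implies (2) by
\cite[Corollary 4.3]{Kac90}.
\end{proof}
We call $i$ \emph{real} if these conditions hold. In this case $s_i$ denotes the
orthogonal reflection of $\fa$ in $\oa_i$. Let $W$ be the group generated by the $s_i$.
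By \eqref{eq:signs},
\begin{equation}\label{eq:realcrit}
 \text{if $\gamma\in\Gamma$ and $(\gamma,\oa_i)>0$, then $i$ is real.}
\end{equation}

The map $x\mapsto-\theta(x^*)$ is an antiunitary involution of $\fg^\alpha$. For each
$\alpha\in\Sigma^+$ we can thus fix an orthonormal basis $\{x_{\alpha,j}\}$ of
$\fg^\alpha$ with $\theta(x_{\alpha,j})=-x_{\alpha,j}^*$. The commutator
$[x_{\alpha,j},x_{\alpha,j}^*]$ lies in $\fg^0$ and is negated by $\theta$, so it lies
in $\fa$. Pairing it with $\fa$ gives the first of the relations
\begin{equation}\label{eq:basis}
 [x_{\alpha,j},x_{\alpha,j}^*]=\alpha,\qquad
 B_{\alpha,j}:=\ii(x_{\alpha,j}-x_{\alpha,j}^*)=B_{\alpha,j}^*\in\fk .
\end{equation}
The letter $C$ will denote constants which may change from line to line. They may
depend on data that have been fixed, such as $\lambda$, but never on a summation index
or a truncation parameter.

\begin{lem}\label{lem:est}
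Let $\alpha,\beta\in\Sigma^+$ and $\gamma\in\Gamma$.
\begin{enumerate}
\item $\|[x,y]\|\le C\hgt(\alpha+\beta)\|x\|\,\|y\|$ for $x\in\fg^\alpha$,
$y\in\fg^\beta$.
\item $\|\sum_jx_{\alpha,j}^*v_j\|^2\le C\hgt(\alpha+\gamma)^2\sum_j\|v_j\|^2$ for
$v_j\in V^\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:Kostant} and \eqref{eq:size} the adjoint of the bracket
$\fn^+\otimes\fn^+\to\fn^+$ has norm at most $C\hgt(\alpha+\beta)$ on
$\fg^{\alpha+\beta}$. This proves (1). By \eqref{eq:Cas} and \eqref{eq:size} one has
$\sum_j\|x_{\alpha,j}v\|^2\le C\hgt(\alpha+\gamma)^2\|v\|^2$ for
$v\in V^{\alpha+\gamma}$. Taking adjoints gives (2).
\end{proof}

\subsection{A Cartan-Helgason theorem}
Let $I_0=\{i\in I\,|\,\theta\alpha_i=-\alpha_i\}$. After multiplying the generators by
phases we may assume that $\theta(e_i)=-f_i$ for $i\in I_0$. For these $i$ set
$B_i=\ii(e_i-f_i)\in\fk$. The next result is obtained by a familiar argument. Compare
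Kostant's branching law \cite{Kos04} in finite type and \cite{Wat24} for quantum
symmetric pairs.

\begin{prop}\label{prop:CH}
Let $\lambda\in P^+$ and let $U$ be a $\fk$-module. Any
$\xi\in\Hom_\fk(V(\lambda),U)$ is determined by $u=\xi(v_\lambda)$, and this vector
satisfies
\begin{enumerate}
\item[(a)] $e_ju=0$ for $j\in X$ and $tu=\lambda(t)u$ for $t\in\ft$,
\item[(b)] $\prod_{k=0}^{\lambda(h_i)}(B_i-\lambda(h_i)+2k)\,u=0$ for $i\in I_0$.
\end{enumerate}
Conversely, every $u$ satisfying {\upshape(a)} and {\upshape(b)} arises in this way if
\begin{enumerate}
\item[(c)] $(\lambda-(\lambda(h_i)+1)\alpha_i)|_\ft$ is not a weight of $U$ for any
$i\notin I_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\fb=\fh+\fn^+$. One has $\fg=\fk+\fb$ and $\fk\cap\fb=\ft+(\fn^+\cap\fg_X)$. By the
Poincar\'e-Birkhoff-Witt theorem the Verma module $M(\lambda)$ is isomorphic to
$U(\fk)\otimes_{U(\fk\cap\fb)}\C_\lambda$ as a $\fk$-module. So homomorphisms
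$\xi:M(\lambda)\to U$ correspond to vectors $u$ satisfying (a).

The kernel of $M(\lambda)\to V(\lambda)$ is generated by the singular vectors
$w_i=f_i^{\lambda(h_i)+1}v_\lambda$ \cite[Corollary 10.4]{Kac90}. As $\fg=\fk+\fb$, they
generate it even over $\fk$. Hence $\xi$ descends to $V(\lambda)$ if and only if
$\xi(w_i)=0$ for all $i$. For $i\notin I_0$ this follows from (c). For $i\in I_0$ one
has $w_i=p(B_i)v_\lambda$ with a polynomial $p$ of degree $\lambda(h_i)+1$. The vector
$v_\lambda$ is cyclic for $B_i$ on the simple $\mathfrak{sl}_2$-module
$\C[f_i]v_\lambda\subset V(\lambda)$. Thus $p$ is proportional to the characteristic
polynomial of $B_i$ on this module, and $\xi(w_i)=0$ is equivalent to (b).
\end{proof}

By a \emph{$\fk$-type} we mean a finite dimensional $\fk$-module $(\sigma,U)$ with an
inner product such that $\sigma(x^*)=\sigma(x)^*$ for all $x\in\fk$.

\begin{cor}\label{cor:CH}
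Let $\chi$ be a one-dimensional representation of $\fk$ and $\lambda\in P^+$. The space
$\Hom_\fk(V(\lambda),\C_\chi)$ has dimension at most one. It is nonzero if and only if
$\lambda|_\ft=\chi|_\ft$ and
\[
 \chi(B_i)\in\Z,\qquad\lambda(h_i)-|\chi(B_i)|\in2\N_0\qquad\text{for all }i\in I_0.
\]
In this case $\C_\chi$ is a $\fk$-type.
\end{cor}
\begin{proof}
One has $\chi(\fg_X)=0$. Condition (c) follows from $\lambda|_\ft=\chi|_\ft$, because
$\alpha_i|_\ft\ne0$ for $i\notin I_0$. This proves the criterion. If it holds, then
$x\mapsto\chi(x)-\overline{\chi(x^*)}$ satisfies the criterion for the trivial module
$V(0)$, and so it vanishes.
\end{proof}

\subsection{Spherical functions}
Let $(\sigma,U)$ and $(\sigma',U')$ be $\fk$-types, and let $\xi:V(\lambda)\to U$ and
$\xi':V(\lambda)\to U'$ be $\fk$-homomorphisms. Write $\xi_\gamma$ and $\xi'_\gamma$ for
their restrictions to $V^\gamma$. The associated \emph{spherical function} is the formal
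series
\begin{equation}\label{eq:phi}
 \varphi_{\xi',\xi}=\sum_{\gamma\in\Gamma}\xi'_\gamma\xi_\gamma^*\,e^{\bar\lambda-\gamma}
\end{equation}
with coefficients in $\Hom_\fm(U,U')$. The adjoint $\xi^*=\sum_\gamma\xi_\gamma^*$ is a
$\fk$-homomorphism from $U$ to the completion $\prod_\gamma V^\gamma$. In the setting of
\cite{Kol13} the series \eqref{eq:phi} is therefore the one denoted
$\Psi(\varphi_\lambda(\eta,\chi))$ there.

Let $\Omega_\fm$ be the Casimir element of the reductive Lie algebra $\fm$ with respect
to $(\cdot,\cdot)$. For $\alpha\in\Sigma^+$ define
\begin{equation}\label{eq:gzeta}
 g_\alpha=\tr_{\fg^\alpha}(\Omega_\fm)-m_\alpha(\alpha,\alpha),\qquad
 \zeta_\alpha=\zeta_\alpha(U)=\sum_j\tr\sigma(B_{\alpha,j})^2 .
\end{equation}
Thus $\zeta_\alpha$ is the squared Hilbert-Schmidt norm of the map
$x\mapsto\sigma(x+\theta x)$ on $\fg^\alpha$. This description and the formula for
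$g_\alpha$ make sense for all $\alpha\in\Sigma$ and give even functions of $\alpha$. By
\eqref{eq:size} one has $|g_\alpha|\le Cm_\alpha\hgt(\alpha)^2$.

\begin{lem}\label{lem:W}
The set $\Sigma$ and the functions $m_\alpha$, $g_\alpha$, $\zeta_\alpha$ are
$W$-invariant. The norm of the coefficient of $e^\mu$ in $\varphi_{\xi',\xi}$ is a
$W$-invariant function of $\mu$. If $U=U'$ is one-dimensional, then
$\varphi_{\xi',\xi}$ itself is $W$-invariant.
\end{lem}
\begin{proof}
Let $i$ be real and $x=x_{\oa_i,1}$. By \eqref{eq:basis} the elements $x,x^*,\oa_i$ span
a copy of $\mathfrak{sl}_2$. It lies in the finite dimensional algebra $\fg_{J_i}$, so
it acts locally finitely on $\fg$ and on $V(\lambda)$. Its Weyl group element has the
form $n=\exp(s(x-x^*))$ with $s\in\R$. The automorphism $\Ad(n)$ preserves the form,
commutes with $\theta$ and $*$, and acts on $\fa$ as $s_i$. In particular it preserves
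$\fm$. As $x-x^*\in\fk$ is skew-adjoint, $n$ acts unitarily on $V(\lambda)$, $U$, and
$U'$. It commutes with $\xi$ and $\xi'$, and
$\sigma(\Ad(n)y)=n\sigma(y)n^{-1}$ for $y\in\fk$. All claims follow.
\end{proof}
In particular, $s_i$ permutes $\Sigma^+\setminus\N\oa_i$.

\section{The radial part of the Casimir element}\label{sec:rad}
We work with formal series $\sum_{\gamma\in\Gamma}f_\gamma e^{\nu-\gamma}$, where
$\nu\in\fa$. Functions of $e^{-\alpha}$ for $\alpha\in\Sigma^+$ are expanded as power
series. Define $\partial_\alpha e^\mu=(\alpha,\mu)e^\mu$ and
$\Delta e^\mu=(\mu,\mu)e^\mu$, and set
\begin{equation}\label{eq:L}
 L=\Delta+2\partial_{\orho}
   +2\sum_{\alpha\in\Sigma^+}m_\alpha\frac{e^{-2\alpha}}{1-e^{-2\alpha}}\,\partial_\alpha .
\end{equation}

\subsection{The action on spherical functions}
On $\Hom(U,U')$ let $S'_{\alpha,j}$ be left multiplication by $\sigma'(B_{\alpha,j})$,
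and let $S_{\alpha,j}$ be right multiplication by $\sigma(B_{\alpha,j})$. We also write
$\Omega_\fm$ for right multiplication by $\sigma(\Omega_\fm)$. For any function $a$ of
$\alpha$ we abbreviate $Q^\pm_\alpha=\frac12\sum_j(S'_{\alpha,j}\pm S_{\alpha,j})^2$.

\begin{prop}\label{prop:rad}
The radial part of $\Omega$ is
\[
 \Pi(\Omega)=L+\Omega_\fm+\sum_{\alpha\in\Sigma^+}
 \Big(\frac{e^{-\alpha}}{(1+e^{-\alpha})^2}Q_\alpha^+
     -\frac{e^{-\alpha}}{(1-e^{-\alpha})^2}Q_\alpha^-\Big).
\]
Every spherical function $\varphi=\varphi_{\xi',\xi}$ satisfies
$\Pi(\Omega)\varphi=(\lambda,\lambda+2\rho)\varphi$.
\end{prop}
\begin{proof}
For $y\in U(\fg)$ put $\{y\}=\sum_\gamma\xi'_\gamma P_\gamma\,y\,\xi^*e^{\bar\lambda-\gamma}$,
where $P_\gamma$ is the projection onto $V^\gamma$. Fix $\alpha$ and $j$, drop these
indices, and write $p=e^{-\alpha}$. The equivariance of $\xi'$ and $\xi^*$ gives
\begin{equation}\label{eq:rules}
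 pS'\{y\}=\ii\big(p^2\{xy\}-\{x^*y\}\big),\qquad
 S\{y\}=\ii\big(\{yx\}-\{yx^*\}\big).
\end{equation}
These are the rewriting rules by which radial parts are defined in \cite{CM82},
\cite{Kol13}. We apply them with $y=1$ and with $y=x$. As
$\{xx^*\}=\{x^*x\}+\partial_\alpha\varphi$ by \eqref{eq:basis}, we obtain
\[
 (S-pS')\varphi=\ii(1-p^2)\{x\},\qquad
 p(pS-S')\{x\}=\ii\big((1-p^2)\{x^*x\}-p^2\partial_\alpha\varphi\big).
\]
Eliminating $\{x\}$ yields
\[
 \{x^*x\}=\frac{p^2}{1-p^2}\,\partial_\alpha\varphi
   +\frac{p\,(S'-pS)(S-pS')}{(1-p^2)^2}\,\varphi .
\]
Moreover, $4(S'-pS)(S-pS')=(1-p)^2(S'+S)^2-(1+p)^2(S'-S)^2$. Since
$\rho=\rho_X+\orho$, formula \eqref{eq:Cas} can be written as
\[
 \Omega=\Delta_\fa+2\orho+\Omega_\fm+2\sum_{\alpha\in\Sigma^+}\sum_jx_{\alpha,j}^*x_{\alpha,j}.
\]
Only finitely many summands contribute to each coefficient of $\{\Omega\}$. Adding them
up gives $\{\Omega\}=\Pi(\Omega)\varphi$. On the other hand,
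$\{\Omega\}=(\lambda,\lambda+2\rho)\varphi$.
\end{proof}

\subsection{Removing the first order terms}
Define
\[
 \deltah=e^{\orho}\prod_{\alpha\in\Sigma^+}(1-e^{-2\alpha})^{m_\alpha/2}.
\]
\begin{prop}\label{prop:conj}
One has
$\displaystyle\deltah L\deltah^{-1}=\Delta-(\orho,\orho)
 -\sum_{\alpha\in\Sigma^+}g_\alpha\frac{e^{-2\alpha}}{(1-e^{-2\alpha})^2}$.
\end{prop}
\begin{proof}
Let $D$ and $D_X$ be the Weyl denominators of $\fg$ and $\fg_X$. Let $\Lambda^\gamma$ be
the $\fa$-weight space of weight $-\gamma$ in the exterior algebra of $\fn^*$. It is a
finite dimensional $\Z/2$-graded $\fm$-module, and for $t\in\ft$ one has
\[
 D=D_X\sum_{\gamma\in\Gamma}\str_{\Lambda^\gamma}(e^t)\,e^{\orho-\gamma}.
\]
The denominator identity \cite[(10.4.4)]{Kac90} shows that $D$ is an eigenfunction of
$\Delta_\fh=\Delta_\fa+\Delta_\ft$ with eigenvalue $(\orho,\orho)+(\rho_X,\rho_X)$.
Weyl's character formula for $\fm$ gives
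\[
 \big(\Delta_\ft-(\rho_X,\rho_X)\big)\big(D_X\str_{\Lambda^\gamma}(e^t)\big)
 =D_X\str_{\Lambda^\gamma}(\Omega_\fm e^t).
\]
We combine these facts, cancel $D_X$, and set $t=0$. For
$F=e^{\orho}\prod_{\alpha\in\Sigma^+}(1-e^{-\alpha})^{m_\alpha}$ this yields
\begin{equation}\label{eq:F1}
 \Delta F-(\orho,\orho)F=-\sum_\gamma\str_{\Lambda^\gamma}(\Omega_\fm)\,e^{\orho-\gamma}.
\end{equation}
For $y\in\fm$ one has
\[
 \sum_\gamma\str_{\Lambda^\gamma}(e^{sy})\,e^{\orho-\gamma}
 =e^{\orho}\prod_{\alpha\in\Sigma^+}\det\nolimits_{\fg^{-\alpha}}(1-e^{-\alpha}e^{sy}).
\]
The $\fm$-module $\fg^{-\alpha}$ is isomorphic to $\fg^\alpha$ via $\theta$ and dual to
it via the form. Hence $y$ has trace zero on it, and the first logarithmic derivative of
the product at $s=0$ vanishes. The second one is
$-\sum_\alpha\tr_{\fg^\alpha}(y^2)e^{-\alpha}(1-e^{-\alpha})^{-2}$. Now sum over a basis
of $\fm$ which is orthonormal for $(\cdot,\cdot)$. With
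$t_\alpha=\tr_{\fg^\alpha}(\Omega_\fm)$, equation \eqref{eq:F1} becomes
\[
 F^{-1}\Delta F=(\orho,\orho)+\sum_{\alpha\in\Sigma^+}t_\alpha\frac{e^{-\alpha}}{(1-e^{-\alpha})^2}.
\]
The left side equals $(\grad\log F,\grad\log F)+\Delta\log F$, where
$\Delta\log F=-\sum_\alpha m_\alpha(\alpha,\alpha)e^{-\alpha}(1-e^{-\alpha})^{-2}$.
The substitution $e^{-\gamma}\mapsto e^{-2\gamma}$ turns $\grad\log F$ into
\[
 v=\orho+\sum_{\alpha\in\Sigma^+}m_\alpha\frac{e^{-2\alpha}}{1-e^{-2\alpha}}\,\alpha
  =\grad\log\deltah .
\]
Consequently,
\[
 (v,v)=(\orho,\orho)+\sum_{\alpha\in\Sigma^+}\big(t_\alpha+m_\alpha(\alpha,\alpha)\big)
 \frac{e^{-2\alpha}}{(1-e^{-2\alpha})^2}.
\]
Finally, $L=\Delta+2\partial_v$ implies
$\deltah L\deltah^{-1}=\Delta-(v,v)-\Delta\log\deltah$, and one has
$\Delta\log\deltah=-2\sum_\alpha m_\alpha(\alpha,\alpha)e^{-2\alpha}(1-e^{-2\alpha})^{-2}$.
\end{proof}

As $4p^2(1-p^2)^{-2}=p(1-p)^{-2}-p(1+p)^{-2}$, Propositions \ref{prop:rad} and
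\ref{prop:conj} prove the following generalization of \cite[Theorem 4.10]{Kol13}.

\begin{thm}\label{thm:radial}
For any two $\fk$-types $U,U'$ one has
\[
 \deltah\,\Pi(\Omega)\,\deltah^{-1}=\Delta-(\orho,\orho)+\Omega_\fm
 +\sum_{\alpha\in\Sigma^+}\Big(\frac{c_\alpha^+}{4\cosh^2(\alpha/2)}
   -\frac{c_\alpha^-}{4\sinh^2(\alpha/2)}\Big),
\]
where
\[
 c_\alpha^\pm=\frac14\big(\tr_{\fg^\alpha}(\Omega_\fm)-m_\alpha(\alpha,\alpha)\big)
   +\frac12\sum_j(S'_{\alpha,j}\pm S_{\alpha,j})^2 .
\]
If $\varphi$ is a spherical function for $V(\lambda)$, then $\deltah\varphi$ is an
eigenfunction of this operator with eigenvalue $(\lambda,\lambda+2\rho)$.
\end{thm}

\section{Functional interpretation}\label{sec:conv}
\subsection{The domain of convergence}
For a $\fk$-type $U$ let $Y_U$ be the interior in $\fa_\R=\fa\cap\fh_\R$ of
\[
 \Big\{h\in\fa_\R\,\Big|\,\sum_{\alpha\in\Sigma^+}
   \big(m_\alpha e^{-2\alpha(h)}+\zeta_\alpha(U)e^{-\alpha(h)}\big)<\infty\Big\}.
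\]
Let $Y$ denote this set for the trivial $\fk$-type, that is, the interior of
\eqref{eq:introY}. The sets $Y_U\subseteq Y$ are convex, and they are $W$-invariant by
Lemma \ref{lem:W}.

\begin{thm}\label{thm:conv}
Let $\lambda\in P^+$, let $U,U'$ be nonzero $\fk$-types, and let $\xi:V(\lambda)\to U$
and $\xi':V(\lambda)\to U'$ be $\fk$-homomorphisms.
\begin{enumerate}
\item The series $\varphi_{\xi',\xi}$ converges absolutely and locally uniformly on
$\frac12(Y_U+Y_{U'})+\ii\fa_\R$.
\item Assume that $\xi$ is surjective and that each connected component of $I$ contains
an index $i$ with $\lambda(h_i)>0$. Then the set of points where $\varphi_{\xi,\xi}$
converges absolutely has interior $Y_U+\ii\fa_\R$.
\item If $\dim U=1$, then $Y_U=Y$.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section. We will use that a series
$\sum_\gamma a_\gamma e^{-\gamma(h)}$ with $a_\gamma\ge0$, which converges near $h$,
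still converges at $h$ after multiplication of $a_\gamma$ by a power of $\hgt\gamma$.
Let $\cC=\{h\in\fa_\R\,|\,\oa_i(h)>0\text{ for all }i\notin X\}$.

\begin{lem}\label{lem:chamber}
Any convex $W$-invariant set which contains $Y_U\cap\cC$ contains $Y_U$.
\end{lem}
\begin{proof}
Let $h\in Y_U$ with $\alpha(h)\ne0$ for all $\alpha\in\Sigma$. Only finitely many
$\alpha\in\Sigma^+$ are negative at $h$. If $\oa_i(h)<0$, then $i$ is real by Lemma
\ref{lem:real}, and fewer elements of $\Sigma^+$ are negative at $s_ih$. By induction
$h\in W(Y_U\cap\cC)$. Such points are dense in the open set $Y_U$, so their convex hull
contains $Y_U$.
\end{proof}

\subsection{An a priori estimate}
For $R\ge0$ let
$\Gamma(R)=\{\gamma\in\Gamma\,|\,(\gamma,\oa_i)\le R\text{ for all }i\notin X\}$.

\begin{lem}\label{lem:poly}
The function $\gamma\mapsto(\gamma,\gamma)$ is bounded above on $\Gamma(R)$.
\end{lem}
\begin{proof}
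Let $\Gamma_\R$ be the real cone spanned by $\Gamma$. The polyhedron defined in
$\Gamma_\R$ by the inequalities $(x,\oa_i)\le R$ is the sum of a compact polytope in
$\Gamma_\R$ and of its recession cone $\{k\in\Gamma_\R\,|\,(k,\oa_i)\le0\text{ for all }i\}$.
If $\gamma=p+k$ is a corresponding decomposition, then
$(\gamma,\gamma)=(p,p)+(2p+k,k)\le(p,p)$.
\end{proof}

Fix $h\in Y\cap\cC$. For a series $f=\sum_\gamma f_\gamma e^{\nu-\gamma}$ with
coefficients in a normed space, put
\[
 \|f\|_n=\sum_{\hgt\gamma\le n}\|f_\gamma\|e^{-\gamma(h)},\qquad
 \|f\|_\infty=\sup_n\|f\|_n .
\]
One has $\|gf\|_n\le\|g\|_\infty\|f\|_n$ if $g$ has scalar or operator coefficients.
For $M\subseteq\Gamma$ we write $f|_M$ for the part of $f$ with $\gamma\in M$.

\begin{prop}\label{prop:key}
Let $\nu\in\fa_\R$ satisfy $(\nu,\oa_i)\ge0$ for all $i\notin X$, and let
$f=\sum_\gamma f_\gamma e^{\nu-\gamma}$. Assume the following.
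\begin{enumerate}
\item[(A)] There is $R\ge0$ such that for each $\gamma\notin\Gamma(R)$ with
$f_\gamma\neq0$ there is $\gamma'\in\Gamma$ with $\gamma-\gamma'\in\Gamma\setminus\{0\}$
and $\|f_{\gamma'}\|=\|f_\gamma\|$.
\item[(B)] One has $\|(L-(\nu,\nu+2\orho))f\|_n\le C(1+\|f\|_n)$ for all $n$.
\end{enumerate}
Then $\|f\|_\infty<\infty$.
\end{prop}
\begin{proof}
As $h\in Y\cap\cC$, the series $\deltah$, $\deltah^{-1}$, and the potential in
Proposition \ref{prop:conj} have finite norm $\|\cdot\|_\infty$. Write
$\psi=\deltah f=\sum_\gamma\psi_\gamma e^{\nu+\orho-\gamma}$ and
$E(\gamma)=2(\nu+\orho,\gamma)-(\gamma,\gamma)$. By (B) and Proposition \ref{prop:conj}
there is a constant $C_1$ such that
\begin{equation}\label{eq:Eest}
 \sum_{\hgt\gamma\le n}|E(\gamma)|\,\|\psi_\gamma\|e^{-\gamma(h)}\le C_1(1+\|f\|_n)
 \qquad\text{for all }n.
\end{equation}
Iterating (A), we attach to each $\gamma$ with $f_\gamma\ne0$ an element
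$\gamma'\in\Gamma(R)$ with $\gamma-\gamma'\in\Gamma$ and $\|f_{\gamma'}\|=\|f_\gamma\|$.
Hence
\begin{equation}\label{eq:G}
 \|f\|_n\le G\,\big\|f|_{\Gamma(R)}\big\|_n,\qquad\text{where }
 G=\sum_{\gamma\in\Gamma}e^{-\gamma(h)}<\infty .
\end{equation}
Write $\deltah^{-1}=d_1+d_2$, where $d_1$ is a finite sum and
$G\|d_2\|_\infty\|\deltah\|_\infty\le\frac14$. There is $R'$ such that
$(d_1\psi)|_{\Gamma(R)}$ depends only on $\psi|_{\Gamma(R')}$. As $f=d_1\psi+d_2\psi$,
inequality \eqref{eq:G} gives
\[
 \|f\|_n\le\tfrac14\|f\|_n+G\|d_1\|_\infty\big\|\psi|_{\Gamma(R')}\big\|_n .
\]
By \eqref{eq:signs} and Lemma \ref{lem:poly}, the function $E$ tends to infinity on
$\Gamma(R')$. So $E\ge4C_1G\|d_1\|_\infty$ on $\Gamma(R')\setminus M$ for some finite set
$M$. Now \eqref{eq:Eest} yields
\[
 \|f\|_n\le\tfrac14\|f\|_n+\tfrac14(1+\|f\|_n)+G\|d_1\|_\infty\big\|\psi|_M\big\|_\infty .
\]
Since $\|f\|_n$ is finite, this bounds it independently of $n$.
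\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}.(1)]
Let $q_\gamma=\tr(\xi_\gamma\xi_\gamma^*)$ and define $q'_\gamma$ in the same way for
$\xi'$. One has
\[
 2\|\xi'_\gamma\xi_\gamma^*\|\,e^{-\gamma(h+h')/2}\le
 q_\gamma e^{-\gamma(h)}+q'_\gamma e^{-\gamma(h')}.
\]
So it suffices to show that $\varphi=\varphi_{\xi,\xi}$ converges absolutely at each point
of $Y_U$. Locally uniform convergence then follows from the convexity of the exponential
function. The set of real points of absolute convergence is convex, and it is
$W$-invariant by Lemma \ref{lem:W}. By Lemma \ref{lem:chamber} we may assume that
$h\in Y_U\cap\cC$.

We apply Proposition \ref{prop:key} with $\nu=\bar\lambda$ and
$R=\max_i(\bar\lambda,\oa_i)$. If $(\gamma,\oa_i)>R$, then $i$ is real by
\eqref{eq:realcrit}, and $s_i(\bar\lambda-\gamma)=\bar\lambda-\gamma+k\oa_i$ with $k>0$.
Thus (A) follows from Lemma \ref{lem:W}. The operators $Q^\pm_\alpha$ have norm at most
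$2\zeta_\alpha$. As $h\in Y_U\cap\cC$, the series $\Pi(\Omega)-L$ has finite norm, and (B)
follows from Proposition \ref{prop:rad}.
\end{proof}

\subsection{Optimality}
\begin{proof}[Proof of Theorem \ref{thm:conv}.(2)]
Let $h\in\fa_\R$ be an interior point of the set of absolute convergence. Then
$\sum_\gamma\hgt(\gamma)^2q_\gamma e^{-\gamma(h)}<\infty$. In view of (1) it is enough to
show that the series defining $Y_U$ converges at $h$.

Choose vectors $v_r\in V^{\gamma_r}$ whose images under $\xi$ form a basis of $U$. If
$\hgt\alpha>\max_r\hgt\gamma_r$, then $x_{\alpha,j}v_r=0$, and hence
$\sigma(B_{\alpha,j})\xi(v_r)=-\ii\,\xi(x_{\alpha,j}^*v_r)$. By Lemma \ref{lem:est}.(2)
the map $(a_j)\mapsto\sum_ja_jx_{\alpha,j}^*v_r$ has operator norm at most
$C\hgt\alpha$. Its composition with $\xi$ therefore has squared Hilbert-Schmidt norm at
most $C\hgt(\alpha)^2q_{\alpha+\gamma_r}$. This gives
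$\zeta_\alpha\le C\hgt(\alpha)^2\sum_rq_{\alpha+\gamma_r}$, and so
$\sum_\alpha\zeta_\alpha e^{-\alpha(h)}<\infty$.

Next let $u=\xi(v_\lambda)$, which is nonzero by Proposition \ref{prop:CH}. Put
$M_\alpha=m_\alpha(\lambda,\alpha)$ and $w=\sum_j(x_{\alpha,j}^*)^2v_\lambda\in V^{2\alpha}$.
From $x_{\alpha,j}^*=x_{\alpha,j}+\ii B_{\alpha,j}$, from \eqref{eq:basis}, and from Lemma
\ref{lem:est}.(2) one obtains
\[
 \xi(w)=\Big(M_\alpha-\sum_j\sigma(B_{\alpha,j})^2\Big)u,\qquad
 \|w\|^2\le C\hgt(\alpha)^2M_\alpha .
\]
Hence $M_\alpha-\zeta_\alpha\le C\hgt(\alpha)(q_{2\alpha}M_\alpha)^{1/2}$, which implies
\[
 M_\alpha\le2\zeta_\alpha+C\hgt(\alpha)^2q_{2\alpha}.
\]
It follows that $\sum_\alpha M_\alpha\min(e^{-\alpha(h)},e^{-2\alpha(h)})<\infty$. As
$-\theta$ permutes the roots $\beta$ with $\bar\beta=\alpha$, one has
$M_\alpha=\sum_{\bar\beta=\alpha}\mult(\beta)(\lambda,\beta)$. The nonzero values of
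$(\lambda,\beta)$ on $\Phi^+$ have a positive lower bound. So only finitely many $\alpha$
satisfy both $M_\alpha\ne0$ and $\alpha(h)\le0$, and we conclude that
\begin{equation}\label{eq:partial}
 \sum_{\beta\in\Phi^+,\ (\lambda,\beta)>0}\mult(\beta)e^{-2\beta(h)}<\infty .
\end{equation}

Let finally $\beta\in\Phi^+$ with $(\lambda,\beta)=0$. In the Dynkin diagram choose a
shortest path $k_0,k_1,\dots,k_s$ from the support of $\beta$ to an index with
$\lambda(h_{k_s})>0$. For $1\le a\le s$ the weight
$\beta+\alpha_{k_1}+\dots+\alpha_{k_{a-1}}$ is negative on $h_{k_a}$, so $\ad e_{k_a}$ is
injective on its root space. Thus $\beta'=\beta+\alpha_{k_1}+\dots+\alpha_{k_s}$ satisfies
$\mult\beta'\ge\mult\beta$ and $(\lambda,\beta')>0$. There are only finitely many
possibilities for $\beta'-\beta$. Hence \eqref{eq:partial} remains true for the sum over
all of $\Phi^+$, and $\sum_\alpha m_\alpha e^{-2\alpha(h)}<\infty$.
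\end{proof}

\subsection{One-dimensional representations}
Let $U=\C_\chi$ and $Z=\sum_{\alpha\in\Sigma^+}\zeta_\alpha e^{-\alpha}$. In indefinite
type the multiplicities $m_\alpha$ may grow exponentially. As $Z$ involves $e^{-\alpha}$
and not $e^{-2\alpha}$, even a bound $\zeta_\alpha\le Cm_\alpha$ would not suffice. We show
instead that $Z$ is an approximate solution of $LZ=0$.

\begin{proof}[Proof of Theorem \ref{thm:conv}.(3)]
The set of real points where $Z$ converges is convex and $W$-invariant. By Lemma
\ref{lem:chamber} it suffices to verify (A) and (B) of Proposition \ref{prop:key} for
$f=Z$, $\nu=0$, and $h\in Y\cap\cC$.

For (A) choose $R$ such that $\Gamma(R)$ contains the finite sets $\Sigma\cap\N\oa_i$ for
all real $i$. If $\gamma\in\Sigma^+$ and $(\gamma,\oa_i)>R$, then $i$ is real and
$\gamma\notin\N\oa_i$. So one can take $\gamma'=s_i\gamma\in\Sigma^+$.

We turn to (B). The functional $\tilde\chi(y)=\chi(y+\theta y)$ on $\fg$ vanishes on
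$[\fk,\fg]$. For $\kappa\in\Z\Gamma$ define $z_\kappa\in\fg^\kappa$ by
$\langle y,z_\kappa\rangle=\tilde\chi(y)$ for all $y\in\fg^\kappa$. Then $z_\kappa$
commutes with $\fm$, so it has $\fh$-weight $\kappa$. In particular $z_0\in\fh$. For
$\kappa\neq0$ one has $\|z_\kappa\|^2=\zeta_\kappa$, where we put $\zeta_\kappa=0$ for
$\kappa\notin\Sigma\cup\{0\}$. It is convenient to set $\zeta_0=1$.

For $\gamma\in\Sigma^+$ and $\beta\in\Z\Gamma$ with $\hgt\beta>0$, let
\[
 T(\beta,\gamma)=\sum_{j,k}|\tilde\chi([x_{\gamma,k},x_{\beta,j}])|^2,
\]
which is zero if $\beta\notin\Sigma^+$. Since $x_{\gamma,k}-x_{\gamma,k}^*\in\fk$, we have
$\tilde\chi([x_{\gamma,k},y])=\tilde\chi([x^*_{\gamma,k},y])$ for $y\in\fg^\beta$. Therefore
\begin{equation}\label{eq:T}
 T(\beta,\gamma)=\sum_k\|[x_{\gamma,k}^*,z_{\beta+\gamma}]\|^2
 =\sum_k\|[x_{\gamma,k},z_{\beta-\gamma}]\|^2 .
\end{equation}
Together with \eqref{eq:basis} this gives
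\begin{equation}\label{eq:Trec}
 T(\kappa-\gamma,\gamma)-T(\kappa+\gamma,\gamma)=m_\gamma(\gamma,\kappa)\zeta_\kappa
 \qquad\text{if }\hgt\kappa>\hgt\gamma .
\end{equation}

Fix $\alpha\in\Gamma\setminus\{0\}$ and apply \eqref{eq:Kostant} to $z_\alpha$. Basis
vectors in $\fg_X$ do not contribute, because $\fg_X\subset\fk$. As $T$ is symmetric on
$\Sigma^+\times\Sigma^+$, we obtain
\begin{equation}\label{eq:Tsum}
 (2\orho-\alpha,\alpha)\zeta_\alpha
 =2\sum_{2\hgt\gamma\le\hgt\alpha}T(\alpha-\gamma,\gamma)
  -\sum_{2\hgt\gamma=\hgt\alpha}T(\alpha-\gamma,\gamma),
\end{equation}
where $\gamma$ runs over $\Sigma^+$. For each $\gamma$ in the first sum write
\[
 \alpha=\kappa+2k\gamma\qquad\text{with }k\ge1,\quad0\le\hgt\kappa<2\hgt\gamma .
\]
Both $k$ and $\kappa$ depend on $\gamma$. Adding \eqref{eq:Trec} at the points
$\alpha-2j\gamma$ for $1\le j<k$ yields
\begin{equation}\label{eq:tele}
 T(\alpha-\gamma,\gamma)+m_\gamma\sum_{j=1}^k(\gamma,\alpha-2j\gamma)\zeta_{\alpha-2j\gamma}
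 =T(\kappa+\gamma,\gamma)+m_\gamma(\gamma,\kappa)\zeta_\kappa .
\end{equation}
By \eqref{eq:L} the coefficient $(LZ)_\alpha$ of $e^{-\alpha}$ in $LZ$ satisfies
\[
 -(LZ)_\alpha=(2\orho-\alpha,\alpha)\zeta_\alpha
 +2\sum_{2\hgt\gamma\le\hgt\alpha}m_\gamma\sum_{j=1}^k(\gamma,\alpha-2j\gamma)\zeta_{\alpha-2j\gamma}.
\]
We insert \eqref{eq:Tsum} and \eqref{eq:tele}. In the last sum of \eqref{eq:Tsum} one has
$k=1$ and $\alpha-\gamma=\kappa+\gamma$. Hence
\[
 |(LZ)_\alpha|\le2\sum_{2\hgt\gamma\le\hgt\alpha}
 \big(T(\kappa+\gamma,\gamma)+m_\gamma|(\gamma,\kappa)|\zeta_\kappa\big).
\]
By \eqref{eq:T} the summand vanishes unless $\kappa\in\Sigma^+\cup\{0\}$. In that case it
is at most $Cm_\gamma\hgt(\gamma)^2\zeta_\kappa$, because $\hgt\kappa<2\hgt\gamma$. Here we
use Lemma \ref{lem:est}.(1) if $\kappa\neq0$ and \eqref{eq:size} if $\kappa=0$. Summing
over $\alpha$ gives
\[
 \|LZ\|_n\le C\,(1+\|Z\|_n)\sum_{\gamma\in\Sigma^+}\sum_{k\ge1}
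  m_\gamma\hgt(\gamma)^2e^{-2k\gamma(h)} .
\]
The double sum is finite for $h\in Y\cap\cC$. This proves (B).
\end{proof}

\begin{rema}
Part (3) fails already for $\dim U=2$. Let $\fg=\slh_2$ with $\theta(e_1)=-f_0$ and
$\theta(e_0)=-f_1$. In the loop realization, $\theta(t^ne)=-t^{-n-1}e$ and
$\theta(t^nf)=-t^{1-n}f$. Evaluation at a real number $t=s<-1$ makes $U=\C^2$ a
$\fk$-type, for the inner product in which $e$ has adjoint $-sf$. For
$\alpha=n\delta+O(1)$ the numbers $\zeta_\alpha$ grow like $s^{2n}$. Thus
$Y_U=\{\delta(h)>2\log|s|\}$, whereas $Y=\{\delta(h)>0\}$. By Proposition \ref{prop:CH}
there is a surjection $V(\lambda)\to U$ if $\lambda(h_0)=0$ and $\lambda(h_1)=2$. So the
smaller domain does occur as a domain of convergence.
\end{rema}

\section{Affine pairs and the Inozemtsev KZB-heat operator}\label{sec:aff}
\subsection{Elliptic potentials}
Let $\fg$ be affine of type $X_n^{(r)}$ with null root $\delta$. By (I2) one has
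$\delta\in\fa$. The root multiplicities are bounded, and all positive roots lie within
bounded distance of $\N\delta$. Hence $Y=\{\delta(h)>0\}$. Define the coordinate $\tau$ on
$\fa$ by $\delta(h)=-\pi\ii\tau$. Then $Y+\ii\fa_\R=\{\mathrm{Im}\,\tau>0\}$. We will use
\[
 \twp(w,\tau)=\sum_{n\in\Z}\frac{\pi^2}{\sin^2\pi(w+n\tau)},
\]
which differs from $\wp(w,\tau)$ by a function of $\tau$. For $\alpha(h)=2\pi\ii w$ the
term of the potential in Theorem \ref{thm:radial} which belongs to $\alpha$ is
\begin{equation}\label{eq:sin}
 \frac{c_\alpha^-}{4\sin^2\pi w}+\frac{c_\alpha^+}{4\sin^2\pi(w+\frac12)} .
\end{equation}

\begin{cor}\label{cor:aff}
Let $\fg$ be affine and let $\eta,\chi$ be one-dimensional $\fk$-types. All associated
spherical functions are holomorphic on $\{\mathrm{Im}\,\tau>0\}$, and they are
$W$-invariant if $\eta=\chi$. Up to a function of $\tau$, the potential in Theorem
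\ref{thm:radial} is the finite sum
\[
 \frac1{4\pi^2}\sum_\alpha\Big(c_\alpha^-\,\wp\big(\tfrac{\alpha(h)}{2\pi\ii},r\tau\big)
   +c_\alpha^+\,\wp\big(\tfrac{\alpha(h)}{2\pi\ii}+\tfrac12,r\tau\big)\Big),
\]
where $\alpha$ runs over $\Sigma\setminus\R\delta$ modulo sign and modulo $2r\delta$.
\end{cor}
\begin{proof}
The first statement follows from Theorem \ref{thm:conv} and Lemma \ref{lem:W}. The
couplings $c_\alpha^\pm=\frac14g_\alpha+\frac12\zeta_\alpha(\C_{\chi\pm\eta})$ are even and
$W$-invariant. Any $\alpha\in\Sigma\setminus\R\delta$ satisfies $(\alpha,\alpha)>0$. By
\eqref{eq:realcrit} and induction on the height, it is $W$-conjugate to a multiple of some
$\oa_i$ with $i$ real. So the reflection $s_\alpha$ belongs to $W$. Moreover, $\alpha$ is
the projection of a real root, and hence $\alpha+r\delta\in\Sigma$ by
\cite[Proposition 6.3]{Kac90}. Thus
$\alpha+2r\delta=s_{\alpha+r\delta}s_\alpha(\alpha)\in W\alpha$, and the couplings have
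period $2r\delta$. Now sum \eqref{eq:sin} over each class. The roots in $\R\delta$
contribute a function of $\tau$, which converges by Theorem \ref{thm:conv}.(3).
\end{proof}

\subsection{The Inozemtsev operator}
Let $N\ge1$ and $\fg=\mathfrak{sl}_{2N}[t,t^{-1}]\oplus\C c\oplus\C d$ with the trace form.
We index the basis of $\C^{2N}$ by $1,\dots,N,-N,\dots,-1$, in this order, and write
$E_{p,q}$ for the matrix units. Put $J_k=\ii(E_{k,-k}-E_{-k,k})$ and $J=\sum_{k=1}^NJ_k$,
and define
\[
 \theta(x\,t^n)=JxJ\,t^{-n},\qquad\theta(c)=-c,\qquad\theta(d)=-d .
\]
Then (I1) and (I2) hold with $X=\emptyset$ and $\iota(i)=-i$ on $I=\Z/2N$, and
$I_0=\{0,N\}$. For $N=1$ this is the Chevalley involution. The algebra $\fm=\ft$ is spanned
by the $h_i-h_{-i}$. The space $\fa$ is spanned by $c$, $d$, and the matrices
$H_k=E_{k,k}-E_{-k,-k}$. We use the coordinates
\[
 h=\pi\ii\Big(\sum_{k=1}^Nz_kH_k+z_0c-\tau d\Big).
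\]

For $x\in\fk$ the matrices $x(\pm1)$ commute with $J$. So for $a_0,a_1\in\R$ the formula
\[
 \chi_{a_0,a_1}(x)=\frac{a_1-a_0}4\tr(Jx(1))+\frac{a_1+a_0}4\tr(Jx(-1))
\]
defines a one-dimensional $\fk$-type. It vanishes on $\ft$, and it takes the values $a_0$
on $B_0$ and $a_1$ on $B_N$. Restricting $x(1)$ to the $(+1)$-eigenspace of $J$ gives a
homomorphism $\mathrm{ev}:\fk\to\mathfrak{gl}_N$ which is compatible with $*$. As a basis of
this eigenspace we take unit vectors in the images of $J_1,\dots,J_N$. Then $\mathrm{ev}$
maps $\ft$ onto the traceless diagonal matrices. For $l\in\N_0$ and $a_0,a_1,b_0,b_1\in\R$
consider the $\fk$-types
\begin{equation}\label{eq:types}
 U=\chi_{b_0,b_1},\qquad
 U'=\chi_{a_0,a_1}\otimes\mathrm{ev}^*\big(S^{lN}\C^N\otimes{\det}^{-l}\big).
\end{equation}
The weights of $S^{lN}\C^N\otimes\det^{-l}$ are the vectors in $\Z^N$ with sum zero and all
entries at least $-l$, and each has multiplicity one. Hence $\Hom_\fm(U,U')$ is
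one-dimensional. It is spanned by a zero weight vector $u$, and we regard spherical
functions as scalar valued. As in \cite{Kol13} set
\begin{equation}\label{eq:l}
 l_0=\tfrac{a_1-b_1-1}2,\quad l_1=\tfrac{a_1+b_1-1}2,\quad
 l_2=\tfrac{a_0+b_0-1}2,\quad l_3=\tfrac{a_0-b_0-1}2 .
\end{equation}
Let $\widetilde H_N$ be the operator \eqref{eq:Ino} with $\twp$ in place of $\wp$. It
differs from $H_N$ by a function of $\tau$.

\begin{thm}\label{thm:Ino}
Let $U,U'$ be given by \eqref{eq:types}.
\begin{enumerate}
\item On series of level $K$ with coefficients in $\Hom_\fm(U,U')$ one has
\[
 \deltah\,\Pi(\Omega)\,\deltah^{-1}+(\rho,\rho)
 =\frac1{2\pi^2}\Big(4\pi\ii K\frac{\partial}{\partial\tau}+\widetilde H_N\Big).
\]
\item Let $a_0,a_1,b_0,b_1\in\Z$. Let $\lambda\in P^+$ satisfy
$\lambda(h_i)=\lambda(h_{-i})\ge l$ for $i\ne0,N$ and
\[
 \lambda(h_0)-|a_0|,\ \ \lambda(h_0)-|b_0|,\ \ \lambda(h_N)-|a_1|,\ \
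 \lambda(h_N)-|b_1|\in2\N_0 .
\]
Then there is a spherical function $\varphi$ with leading term $e^\lambda$. It is
holomorphic for all $z_0,\dots,z_N\in\C$ and $\mathrm{Im}\,\tau>0$. With $K=\lambda(c)+2N$
one has
\[
 \Big(4\pi\ii K\frac{\partial}{\partial\tau}+\widetilde H_N\Big)\deltah\varphi
 =2\pi^2(\lambda+\rho,\lambda+\rho)\,\deltah\varphi\qquad\text{on }\cC+\ii\fa_\R .
\]
\item If $\lambda(c)>0$, then $\varphi$ diverges at every point with
$\mathrm{Im}\,\tau\le0$.
\end{enumerate}
\end{thm}
All real values of $l_0,\dots,l_3$ occur in (1). All couplings
$(l,l_0,\dots,l_3)\in\N_0\times(\frac12+\Z)^4$ occur in (2), each for infinitely many
levels.

\begin{proof}
(1) Define $\epsilon_k\in\fa$ by $\epsilon_k(h)=\pi\ii z_k$ and put
$\epsilon_{-k}=-\epsilon_k$. Then $(\epsilon_j,\epsilon_k)=\frac12\delta_{jk}$ for $j,k>0$,
and $t^nE_{p,q}$ has $\fa$-weight $\epsilon_p-\epsilon_q+n\delta$. At level $K$ one has
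$2\pi^2\Delta=4\pi\ii K\partial_\tau-\sum_{k=1}^N\partial_{z_k}^2$, and
$\sigma(\Omega_\fm)=0$. There are three kinds of restricted roots.

Let $\alpha=\pm2\epsilon_k+n\delta$. Then $m_\alpha=1$, the algebra $\ft$ acts trivially on
$\fg^\alpha$, and $g_\alpha=-2$. Up to an overall sign, $B_{\alpha,1}$ takes the values
$J_k$ at $t=1$ and $(-1)^nJ_k$ at $t=-1$. Its image under $\mathrm{ev}$ is diagonal and
annihilates $u$. Hence $c_\alpha^\pm=\frac12((a_1\pm b_1)^2-1)$ for even $n$, and
$c_\alpha^\pm=\frac12((a_0\pm b_0)^2-1)$ for odd $n$. By \eqref{eq:sin} and \eqref{eq:l}
these roots contribute
\[
 \frac1{2\pi^2}\sum_{k=1}^N\sum_{r=0}^3l_r(l_r+1)\twp(z_k+\omega_r,\tau).
\]

Let $\alpha=\epsilon_p-\epsilon_q+n\delta$ with $|p|\ne|q|$. Then $\fg^\alpha$ has the
orthonormal basis $y=t^nE_{p,q}$, $y'=-\theta(y^*)$. One has $(\alpha,\alpha)=1$, and
$\Omega_\fm$ acts on $\fg^\alpha$ as $2-(\alpha,\alpha)=1$. So $g_\alpha=0$. Take
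$x_{\alpha,1}=(y+y')/\sqrt2$ and $x_{\alpha,2}=\ii(y-y')/\sqrt2$. With $F=y+\theta y$ one
finds $B_{\alpha,1}^2+B_{\alpha,2}^2=FF^*+F^*F$. The one-dimensional representations vanish
on $F$ and $F^*$, while $\mathrm{ev}(F)$ is the matrix unit $E_{|p|,|q|}$ of
$\mathfrak{gl}_N$ times a phase. For $j\neq k$ one has $E_{j,k}E_{k,j}u=l(l+1)u$. Thus
$c_\alpha^\pm=l(l+1)$, and \eqref{eq:sin} equals $l(l+1)/\sin^2(2\pi w)$. These roots
contribute
\[
 \frac{l(l+1)}{\pi^2}\sum_{j<k}\big(\twp(z_j-z_k,\tau)+\twp(z_j+z_k,\tau)\big).
\]

Let $\alpha=n\delta$. Then $g_\alpha=0$ and $B_{\alpha,j}(\pm1)\in\ft$, so $c_\alpha^\pm=0$.
Theorem \ref{thm:radial} now gives (1).

(2) The homomorphism $\xi$ exists by Corollary \ref{cor:CH}. For $\xi'$ we apply Proposition
\ref{prop:CH} to $u$. Condition (a) holds as $\lambda|_\ft=0$. Condition (b) holds as
$B_0u=a_0u$ and $B_Nu=a_1u$. For $i\ne0,N$ the restriction $\alpha_i|_\ft$ is a root of
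$\mathfrak{sl}_N$, and no multiple $k\alpha_i|_\ft$ with $|k|>l$ is a weight of $U'$. This
gives (c). The numbers $\zeta_\alpha(U)$ and $\zeta_\alpha(U')$ are bounded, because both
modules factor through evaluation at $t=\pm1$. Hence $Y_U=Y_{U'}=Y$, and $\varphi$ is
holomorphic for $\mathrm{Im}\,\tau>0$ by Theorem \ref{thm:conv}.(1). On $\cC+\ii\fa_\R$ the
series for $\deltah$ and for the potential converge as well. So the formal eigenvalue
equation of Theorem \ref{thm:radial} holds there as an equation of functions.

(3) By Lemma \ref{lem:W} all coefficients of $\varphi$ on the orbit $W\lambda$ have modulus
one. The element $w=s_{\alpha+\delta}s_\alpha\in W$ with $\alpha=2\epsilon_1$ is a
translation, and $w^k\lambda+w^{-k}\lambda=2\lambda-2k^2\lambda(c)\delta$. If
$\mathrm{Im}\,\tau\le0$, then the product of the two corresponding terms of $\varphi$ does
not tend to zero as $k\to\infty$.
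\end{proof}

\end{document}
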